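\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\title[Riesz transforms in Banach spaces]{Riesz transforms on rectifiable sets in Banach spaces and the UMD property}
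\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a measure in a Banach space $X$, consider the singular integral with the
$X$-valued kernel $x/\|x\|^{n+1}$. It is shown to be bounded on all uniformly
$n$-rectifiable subsets of $X$ if and only if $X$ has the UMD property. The norm is
arbitrary, the bounds do not depend on the dimension of $X$, and they extend to
non-doubling measures with big rectifiable pieces. In every other Banach space,
boundedness fails on a Lipschitz graph of arbitrarily small slope.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Banach space $X$ can enter the theory of singular integrals in two ways. In the
familiar one it is the range of the functions. The admissible spaces are then those
with unconditional martingale differences (UMD), by the work of Burkholder
\cite{Bu83} and Bourgain \cite{Bo}. Hyt\"onen's non-homogeneous $Tb$ theorem \cite{Hy}
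carries this to all measures of polynomial growth on $\R^N$: a scalar
Calder\'on--Zygmund operator which is bounded on $L^2(\mu)$ is also bounded on
$L^p(\mu;X)$.

In the other way, the measure itself lives in $X$. The Riesz kernel is then
$X$-valued and depends on the norm in a nonlinear and possibly non-smooth manner.
In Euclidean space, its boundedness on Lipschitz graphs and on uniformly
rectifiable sets is the theorem of Coifman, McIntosh, Meyer and David
\cite{CMM,CDM,Da84,Da91}. The converse for Ahlfors regular sets, asked for by David
and Semmes \cite{DS}, is due to \cite{MMV} for $n=1$, to \cite{NToV} in codimension one,
and to the recent preprint \cite{OAI} in the remaining cases. In a general Banach space,
the closest result that I know is Zimmerman's \cite{Zi}, for curves with a H\"older
continuous weak* derivative. The purpose of this paper is to determine exactly the
spaces in which the theorem of Coifman, McIntosh, Meyer and David remains true.

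\medskip

Let $X$ be a real Banach space and $n\geq1$ an integer. All measures are Borel measures
with separable support. A measure $\mu$ on $X$ has \emph{$n$-growth} if
$\mu(B(x,r))\leq r^n$ for all balls. With $\eta(r):=\min(1,(r-1)_+)$, put
\[
 K_\eps(x):=\eta\Big(\frac{\|x\|}{\eps}\Big)\frac{x}{\|x\|^{n+1}},\qquad
 R_\eps\nu(x):=\int K_\eps(x-y)\ud\nu(y),\qquad
 R_*\nu:=\sup_{\eps>0}\|R_\eps\nu\|.
\]
For every norm, and uniformly in $\eps$,
\begin{equation}\label{eq:K}
 \|K_\eps(x)\|\leq\frac1{\|x\|^n},\qquad
 \|K_\eps(x)-K_\eps(x')\|\leq C_n\frac{\|x-x'\|}{\|x\|^{n+1}}
 \quad\text{if }\|x-x'\|\leq\tfrac12\|x\|.
\end{equation}
Sharp truncations would serve equally well, since the difference is dominated by the
maximal function \eqref{eq:M} below.

A measure $\mu$ of $n$-growth is \emph{uniformly rectifiable} if there are $L,\theta>0$
with the following property. For every $x\in\supp\mu$ and every finite
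$0<r\leq\operatorname{diam}\supp\mu$, there is an $L$-Lipschitz map $A:[0,r]^n\to X$ such that
\[
 \mu\big(B(x,r)\cap A([0,r]^n)\big)\geq\theta r^n.
\]
Such a measure is in particular Ahlfors regular.

The following condition imposes neither doubling nor a lower bound on $\mu$. Call a
ball $B$ \emph{doubling} if it is centred on $\supp\mu$ and
$\mu(10B)\leq10^{n+1}\mu(B)$. A measure of $n$-growth \emph{has big pieces} if there are
$L,\theta>0$ such that every doubling ball $B$ satisfies
\[
 \mu(B\cap A(F))\geq\theta\mu(B)
\]
for some closed set $F\subset\R^n$ and some $L$-bi-Lipschitz map $A:F\to X$.

Finally, let $P\subset X$ be an $n$-dimensional subspace and $0<\eps_0\leq\frac12$. An
\emph{$\eps_0$-graph over $P$} is the image of Lebesgue measure on $P$ under a map
$x\mapsto x+A(x)$, where $A:P\to X$ is $\eps_0$-Lipschitz.

\begin{mainthm}\label{thm:main}
Let $1\leq n\leq\dim X$ and $1<p<\infty$. The following are equivalent.
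\begin{enumerate}
\item[(a)] $X$ is a UMD space.
\item[(b)] For every measure $\mu$ of $n$-growth with big pieces, there is $C$ such that
\begin{equation}\label{eq:main}
 \|R_*(f\mu)\|_{L^p(\mu)}\leq C\|f\|_{L^p(\mu)},\qquad f\in L^p(\mu).
\end{equation}
\item[(c)] Inequality \eqref{eq:main} holds for every uniformly rectifiable $\mu$.
\item[(d)] There are $P$ and $\eps_0$ such that, for each $\eps_0$-graph $\mu$ over $P$, the
operators $f\mapsto R_\eps(f\mu)$ are bounded from $L^p(\mu)$ to $L^p(\mu;X)$, uniformly in $\eps$.
\end{enumerate}
In \textup{(b)} and \textup{(c)}, the constant depends only on $n,p,L,\theta$ and the UMD constant of $X$.
\end{mainthm}

The UMD constant is always taken with exponent $2$. Since it is bounded independently
of $N$ for $\ell_q^N$, $1<q<\infty$, the theorem has the following finite-dimensional consequence.

\begin{corollary}
For $1<q<\infty$, the norm of the Riesz transform on a uniformly $n$-rectifiable measure
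in $\ell_q^N$ has a bound which does not depend on $N$.
\end{corollary}

The analytic core of the sufficiency is an estimate for Calder\'on commutators twisted
by an arbitrary pseudometric. By a \emph{cut-off} I mean a function
$\chi(r)=\eta(r/\delta)-\eta(r/D)$ with $0<\delta<D$.

\begin{mainthm}\label{thm:comm}
Let $X$ be a UMD space and $1<p<\infty$. Let $A:\R^n\to X$ be $1$-Lipschitz, let $\varrho$ be a
pseudometric on $\R^n$ with $\varrho(x,y)\leq|x-y|$, and let $\psi$ be a Lipschitz function on
$[0,1]$. Then
\[
 Tf(x):=\int_{\R^n}\chi(|x-y|)\,\psi\Big(\frac{\varrho(x,y)}{|x-y|}\Big)
 \frac{A(x)-A(y)}{|x-y|^{n+1}}f(y)\ud y
\]
maps $L^p(\R^n)$ into $L^p(\R^n;X)$. Its norm is bounded in terms of $n$, $p$, the UMD
constant of $X$, and the size and Lipschitz constant of $\psi$, uniformly over cut-offs $\chi$.
\end{mainthm}

\begin{notation}
In Sections \ref{sec:strategy}--\ref{sec:pieces}, $C$ is a constant which depends only on the
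parameters named in the statement being proved. It never depends on a truncation.
\end{notation}

\begin{remark}
The scope of these results should be stated plainly. They settle in which Banach spaces
rectifiability implies boundedness. They do not treat the converse implication, and they do
not characterize all measures with bounded Riesz transform. In particular, they
leave untouched the main open Euclidean problems of the non-homogeneous theory, such as
the relation of Favard length to analytic capacity; see \cite{To26}.
\end{remark}

\section{Strategy of the proof with historical remarks}\label{sec:strategy}

One might hope to view the Riesz kernel as operator-valued, acting from $\R$ to $X$, and to
apply the operator-valued $Tb$ theorem of \cite{Hy}. That theorem asks for
Rademacher-boundedness of the kernel. For the unit ball of $X$, this property amounts
to type $2$, which a UMD space need not have. I therefore interchange the roles of the
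function and the curve. For a fixed bounded $f$ and a fixed pseudometric, the commutator of
Theorem~\ref{thm:comm} on the line is a linear operator in $A'$, and this operator has
a \emph{scalar} standard kernel (Section~\ref{sec:vector}).

This reduces the problem to a scalar estimate, which is proved in
Section~\ref{sec:scalar}. The only information available about the norm is the triangle
inequality. It makes the quotients $\varrho(x,y)/|x-y|$ behave like a bounded submartingale,
and so yields a square function estimate. Telescoping the defect in the triangle
inequality is a familiar device in metric geometry; see \cite{Sc}.

The passage from surfaces to measures with big pieces, in Section~\ref{sec:pieces},
is David's good-$\lambda$ method \cite{Da84,Da91}, in the spirit of its non-doubling
form in \cite[Chapter~2]{To14}. It is arranged here so as to use no covering property of $X$.

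The necessity of UMD cannot be obtained by linearizing at a plane, because a bound for
graphs of slope $\eps_0$ is not known in advance to be $O(\eps_0)$. Instead, in
Section~\ref{sec:tangential}, a martingale is written into the derivative of a curve at
widely separated frequencies, following Bourgain \cite{Bo}. I use the square waves
$\sgn\cos$ and $\sgn\sin$, as Domelevo and Petermichl do for the dyadic Hilbert transform
(see \cite{DP}). The new point is to keep every increment tangent to the sphere through
the current position. The norm of the martingale then increases along every path, and the
nonlinearity of the kernel can be removed by summation by parts.
Section~\ref{sec:uncond} deduces unconditionality by decoupling, as in Garling \cite{Ga},
and by Burkholder's good-$\lambda$ argument \cite{Bu81}.

Two known results on singular integrals will be used repeatedly. A kernel $k$ on $\R^n$, scalar or
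$X$-valued, is \emph{standard} if $\|k(x,y)\|\leq C|x-y|^{-n}$ and
\[
 \|k(x,y)-k(x',y)\|+\|k(y,x)-k(y,x')\|\leq C\frac{|x-x'|}{|x-y|^{n+1}},
 \qquad|x-x'|\leq\tfrac12|x-y|.
\]
It is \emph{truncated} if it is bounded and vanishes for large $|x-y|$. The associated integral
operator is then bounded on every $L^p$ a priori. The next two statements give bounds
which do not depend on the truncation.

\begin{theorem}[\cite{DJ}, \cite{Fi}, \cite{Hy}]\label{thm:T1}
Let $T$ have a real truncated standard kernel on $\R$, and suppose that
$\int_I(|T1_I|+|T^*1_I|)\leq C|I|$ for all intervals $I$. Then $\|T\|_{L^2(\R;X)\to L^2(\R;X)}\leq C$
for every UMD space $X$.
\end{theorem}

The hypothesis gives weak boundedness and $T1,T^*1\in\BMO$, so this is the case
$b_1=b_2=1$ of \cite[$Tb$ theorem~1]{Hy} for Lebesgue measure. The bound depends on $X$
only through its UMD constant. Otherwise the $\ell^2$-sum of a sequence of spaces
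with bounded UMD constants would be a counterexample.

\begin{lemma}[Journ\'e \cite{Jo}]\label{lem:Journe}
Let $T$ have an $X$-valued truncated standard kernel on $\R$, where $X$ is any Banach space.
Suppose that $\int_I\|Tf\|\leq C|I|\,\|f\|_\infty$ whenever $f$ is supported in the interval $I$.
Then $\|T\|_{L^p(\R)\to L^p(\R;X)}\leq C$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
The scalar proof applies. The hypothesis and the smoothness of the kernel give
$T:H^1\to L^1(\R;X)$ and $T:L^\infty\to\BMO(\R;X)$. Hence the sharp maximal function
$M^\#Tf$ is of weak type from $H^1$ to $L^1$, and bounded on $L^\infty$. It is therefore bounded on $L^p$ by
real interpolation \cite{FRS}. Now apply the Fefferman--Stein inequality to the scalar
function $\|Tf(\cdot)\|$.
\end{proof}

\section{A square function estimate for pseudometrics}\label{sec:scalar}

In this section $\|\cdot\|_2$ is the norm of $L^2(\R)$, and $D_su:=u(\cdot-s)-u$.

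\begin{lemma}\label{lem:square}
Let $I$ be an interval, and let $\varrho$ be a pseudometric on $\R$ with
$\varrho(x,y)\leq|[x,y]\cap I|$ for $x<y$. Put $a_r(x):=\varrho(x,x+r)/r$. Then, for $0<\lambda\leq1$,
\[
 \int_0^\infty\|a_{\lambda r}-a_r\|_2^2\frac{\ud r}r\leq|I|\log\frac e\lambda,\qquad
 \int_0^\infty\|D_{\lambda r}a_r\|_2^2\frac{\ud r}r\leq8|I|\,\lambda\log\frac e\lambda.
\]
\end{lemma}

\begin{proof}
Let $0<t<1$, and write $u=a_{tr}(x)$, $v=a_{(1-t)r}(x+tr)$ and $w=a_r(x)$. The triangle
inequality says that $0\leq w\leq tu+(1-t)v$. Hence
\[
 t(u-w)^2+(1-t)(v-w)^2\leq tu^2+(1-t)v^2-w^2.
\]
The integral of the right side over $x$ is $tG(tr)+(1-t)G((1-t)r)-G(r)$, where
$G(r):=\|a_r\|_2^2\leq\|a_r\|_1\leq|I|$. For $0<\delta<D$,
\[
 \int_\delta^D\big(G(tr)-G(r)\big)\frac{\ud r}r\leq\int_{t\delta}^\delta G(r)\frac{\ud r}r
 \leq|I|\log\frac1t.
\]
With $h(t):=t\log\frac1t+(1-t)\log\frac1{1-t}$, it follows that
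\begin{equation}\label{eq:entropy}
 \int_0^\infty\Big(t\|a_{tr}-a_r\|_2^2+(1-t)\|a_{(1-t)r}(\cdot+tr)-a_r\|_2^2\Big)\frac{\ud r}r
 \leq h(t)|I|.
\end{equation}
Since $h(t)\leq t\log(e/t)$, the choice $t=\lambda$ gives the first assertion.

For the second, take $t=\lambda/(1+\lambda)\leq\frac12$, and compare both $a_r$ and
$a_r(\cdot+\lambda r)$ with $a_{(1+\lambda)r}$. The first comparison is the first term
of \eqref{eq:entropy} with $1-t$ in place of $t$. The second is its second term. Each has
square integral at most $2h(t)|I|\leq2|I|\lambda\log(e/\lambda)$.
\end{proof}

\begin{proposition}\label{prop:scalar}
Let $\varrho_1,\varrho_2$ be pseudometrics on $\R$ with $\varrho_i(x,y)\leq|x-y|$, and let $\Phi$ be a
real Lipschitz function on $[0,1]^2$. Put $a^i(x,y):=\varrho_i(x,y)/|x-y|$. The operator $T$ with kernel
\[
 \chi(|x-y|)\frac{\Phi(a^1(x,y),a^2(x,y))}{x-y}
\]
satisfies $\|T\|_{L^2\to L^2}\leq C$, where $C$ depends only on the size and the Lipschitz constant of $\Phi$.
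\end{proposition}

\begin{proof}
The triangle inequality gives
\begin{equation}\label{eq:alip}
 |a^i(x,y)-a^i(x',y)|\leq2\frac{|x-x'|}{|x-y|},
\end{equation}
so the kernel is standard. It is also antisymmetric. By Theorem~\ref{thm:T1}, it suffices to prove that
$\|T1_I\|_{L^2(I)}\leq C|I|^{1/2}$.

Let $\pi$ be the nearest point projection onto the closure of $I$. Replacing $\varrho_i(x,y)$ by
$\varrho_i(\pi x,\pi y)$ does not change $T1_I$ on $I$, and makes Lemma~\ref{lem:square} applicable. Put
\[
 \phi_r:=\Phi(a^1_r,a^2_r)-\Phi(0,0)\in L^2(\R),\qquad g_r:=D_r\phi_r.
\]
Both estimates of the lemma hold for $\phi_r$, up to a constant. For $x\in I$,
\[
 T1_I(x)=\int_0^{|I|}\chi(r)g_r(x)\frac{\ud r}r+O\Big(\log\frac{|I|}{\dist(x,\partial I)}\Big),
\]
and the error term has norm at most $C|I|^{1/2}$ in $L^2(I)$. For $s\leq r$, write
\[
 \langle g_r,g_s\rangle=\langle D_{-s}D_r\phi_r,\phi_s-\phi_r\rangle+\langle D_r\phi_r,D_s\phi_r\rangle.
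\]
This shows that
\[
 |\langle g_r,g_s\rangle|\leq\|D_s\phi_r\|_2\big(2\|\phi_s-\phi_r\|_2+\|D_r\phi_r\|_2\big).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:square},
\[
 \Big\|\int_0^{|I|}\chi(r)g_r\frac{\ud r}r\Big\|_2^2
 \leq2\int_0^1\!\int_0^\infty|\langle g_r,g_{\lambda r}\rangle|\frac{\ud r}r\frac{\ud\lambda}\lambda
 \leq C|I|\int_0^1\lambda^{1/2}\log\frac e\lambda\,\frac{\ud\lambda}\lambda\leq C|I|.\qedhere
\]
\end{proof}

\section{The commutator as an operator on the derivative}\label{sec:vector}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Let first $n=1$. A UMD space is reflexive, so $A$ is the integral of its derivative $A'$,
and $\|A'\|_\infty\leq1$. Define
\[
 w(x,y):=\frac{\chi(|x-y|)}{(x-y)^2}\,\psi\Big(\frac{\varrho(x,y)}{|x-y|}\Big),\qquad
 T(b,f)(x):=\int w(x,y)\Big(\int_y^xb\Big)f(y)\ud y.
\]
Thus $Tf=T(A',f)$.

Suppose that $b$ is real and $|b|\leq1$. Then $\varrho_2(x,y):=\frac12|\int_y^x(1+b)|$ is a pseudometric
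bounded by $|x-y|$, and the mean of $b$ between $x$ and $y$ equals $2\varrho_2(x,y)/|x-y|-1$.
Proposition~\ref{prop:scalar} therefore gives
\begin{equation}\label{eq:bilinear}
 \|T(b,f)\|_2\leq C\|b\|_\infty\|f\|_2.
\end{equation}

Now fix a real $f$ with $|f|\leq1$, and consider the operator $Sb:=T(b,f)$. Its kernel is
\[
 s(x,u)=\int_{-\infty}^uw(x,y)f(y)\ud y\quad(u<x),\qquad
 s(x,u)=-\int_u^\infty w(x,y)f(y)\ud y\quad(u>x).
\]
One has $|w(x,y)|\leq C|x-y|^{-2}$. By \eqref{eq:alip}, also
\[
 |w(x,y)-w(x',y)|\leq C|x-x'|\,|x-y|^{-3}\quad\text{for }|x-x'|\leq\tfrac12|x-y|.
\]
Hence $s$ is a truncated standard kernel.

Let $b$ be real and supported in an interval $J$, with $|b|\leq1$. By \eqref{eq:bilinear},
$\|T(b,f1_{3J})\|_2\leq C|J|^{1/2}$. For $x\in J$,
\[
 |T(b,f1_{(3J)^c})(x)|\leq C\int_{|x-y|>|J|}\frac{|J|}{|x-y|^2}\ud y\leq C.
\]
So $\int_J|Sb|\leq C|J|$. The choices $b=1_J$ and $b=1_J\sgn S^*1_J$ verify the hypothesis of
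Theorem~\ref{thm:T1}. Consequently $S$ is bounded on $L^2(\R;X)$, with norm at most $C$.

If $f$ is moreover supported in an interval $I$, then $Tf=S(1_IA')$ on $I$. Hence
\[
 \int_I\|Tf\|\leq|I|^{1/2}\|S(1_IA')\|_{L^2(\R;X)}\leq C|I|.
\]
The $X$-valued kernel $w(x,y)(A(x)-A(y))$ of $T$ is standard, and Lemma~\ref{lem:Journe}
completes the case $n=1$.

For general $n$, polar coordinates give $T=\frac12\int_{S^{n-1}}T_\omega\ud\omega$, where
\[
 T_\omega f(x)=\int_\R\chi(|r|)\,\psi\Big(\frac{\varrho(x,x+r\omega)}{|r|}\Big)
 \frac{A(x)-A(x+r\omega)}{r^2}f(x+r\omega)\ud r.
\]
On each line parallel to $\omega$, this is an operator of the type just treated. Fubini's theorem
and Minkowski's inequality finish the proof.
\end{proof}

\section{Measures with big pieces}\label{sec:pieces}

Throughout this section, $X$ is a UMD space and $\mu$ has $n$-growth.

\begin{lemma}\label{lem:weak}
Let $F\subset\R^n$ be closed, and let $A:F\to X$ be $L$-bi-Lipschitz. Then
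\[
 \mu\{x\in A(F):R_*(f\mu)(x)>\lambda\}\leq\frac C\lambda\|f\|_{L^1(\mu)}.
\]
\end{lemma}

\begin{proof}
One may assume that $F=\R^n$. Indeed, $A$ extends to a Lipschitz map $\R^n\to X$ (see \cite{JLS}),
and $A^{-1}$ extends coordinatewise to a Lipschitz map $g:X\to\R^n$. The constants depend only on $n$ and $L$.
The map $x\mapsto(A(x),x-g(A(x)))$ is then bi-Lipschitz from $\R^n$ into $X\oplus_2\R^n$, and it equals
$(A,0)$ on $F$. The larger space has the same UMD constant. It contains $X$ isometrically, and
$\mu$ still has $n$-growth in it.

Let $\Gamma:=A(\R^n)$, and let $\sigma$ be the image of Lebesgue measure under $A$. Then $\sigma$ is Ahlfors
regular on $\Gamma$, and $\mu|_\Gamma\leq C\sigma$ by the growth of $\mu$. Apply Theorem~\ref{thm:comm} to
$A/L$, with
\[
 \varrho(x,y)=\|A(x)-A(y)\|/L,\qquad\psi(a)=\max(a,L^{-2})^{-n-1}.
\]
It shows that the operators with the standard kernels
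\[
 \chi(|x-y|)\frac{A(x)-A(y)}{\|A(x)-A(y)\|^{n+1}}
\]
are uniformly bounded from $L^2$ to $L^2(\R^n;X)$. The Calder\'on--Zygmund decomposition and Cotlar's
inequality are valid for kernels with values in any Banach space \cite{RRT}. A change of truncation
costs only a Hardy--Littlewood maximal function. Therefore $g\mapsto R_*(g\sigma)$ is bounded on
$L^2(\sigma)$ and of weak type $(1,1)$.

For $y\notin\Gamma$, put $h:=\dist(y,\Gamma)$. Let $\sigma_y$ be the restriction of $\sigma$ to $B(y,2h)$,
normalized to have mass one. Its density is at most $Ch^{-n}$. I claim that
\begin{equation}\label{eq:sweep}
 \int R_*(\delta_y-\sigma_y)\ud\sigma\leq C.
\end{equation}
Outside $B(y,6h)$, the integrand is at most $Ch\|x-y\|^{-n-1}$, by \eqref{eq:K}. Inside this ball, use that
$R_*\delta_y\leq h^{-n}$ on $\Gamma$ and that $\|R_*\sigma_y\|_{L^2(\sigma)}\leq Ch^{-n/2}$.

Finally, write
\[
 f\mu=g\sigma+\int_{X\setminus\Gamma}(\delta_y-\sigma_y)f(y)\ud\mu(y),
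 \qquad\|g\|_{L^1(\sigma)}\leq\|f\|_{L^1(\mu)}.
\]
Apply the weak type estimate to the first term and \eqref{eq:sweep} to the second.
\end{proof}

The maximal function
\begin{equation}\label{eq:M}
 Mf(x):=\sup_{r>0}\frac1{\mu(B(x,5r))}\int_{B(x,r)}|f|\ud\mu,\qquad x\in\supp\mu,
\end{equation}
is bounded on $L^p(\mu)$ for $1<p\leq\infty$ in any separable metric space. This follows from Vitali's
covering lemma; see \cite{NTV}.

\begin{proposition}\label{prop:pieces}
If $\mu$ has big pieces, then \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
It suffices to consider a bounded $f$ with bounded support, and to estimate
\[
 Uf:=\sup_{\eps\geq\delta}\|R_\eps(f\mu)\|
\]
uniformly in $\delta>0$. This function is continuous and bounded on $X$, and it is $O(\|x\|^{-n})$ at infinity.
In particular it belongs to $L^p(\mu)$. For $\lambda,\tau,\gamma>0$, put
\[
 \Omega:=\{x\in X:Uf>\lambda\},\qquad
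 E:=\{x\in\supp\mu:Uf>(1+\tau)\lambda,\ Mf\leq\gamma\lambda\}.
\]
The set $\Omega$ is open and bounded. I will show that, if $\gamma$ is small enough in terms of $\tau$, then
\begin{equation}\label{eq:goodlambda}
 (1+c)\mu(E)\leq\mu(\Omega),\qquad c:=\tfrac12\,10^{-n-1}\theta.
\end{equation}
Choose $\tau$ with $(1+\tau)^p<1+c$. Integrating \eqref{eq:goodlambda} against $\lambda^{p-1}\ud\lambda$
then gives $\|Uf\|_p\leq C\|Mf\|_p$, as required.

Let $x\in E$ and $r_j:=\frac12\,10^{-j}\dist(x,X\setminus\Omega)$ for $j\in\Z$. Let $k\geq0$ be the first index for
which $B(x,r_k)$ is doubling. If there is none, set $k=\infty$ and $r_k=0$. By the growth condition,
\[
 \mu(B(x,r_j))\leq10^{-j-1}r_j^n,\qquad-1\leq j<k.
\]
Since $Mf(x)\leq\gamma\lambda$, summation over annuli gives
\begin{equation}\label{eq:annuli}
 \int_{r_k\leq\|y-x\|<10r_0}\frac{|f(y)|}{\|x-y\|^n}\ud\mu(y)
 +\int\frac{r_0|f(y)|}{(r_0+\|x-y\|)^{n+1}}\ud\mu(y)\leq C\gamma\lambda.
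\end{equation}

Pick $z\notin\Omega$ with $\|z-x\|\leq3r_0$. Let $\|x'-x\|\leq r_k$, $\eps\geq\delta$ and $\eps':=\max(\eps,r_0)$.
For $y\notin B(x,10r_0)$, \eqref{eq:K} gives
\[
 \|K_\eps(x'-y)-K_{\eps'}(z-y)\|\leq Cr_0\|x-y\|^{-n-1}.
\]
Here the truncations are inactive if $\eps\leq r_0$, and equal otherwise. For all $y$, one has
$\|K_{\eps'}(z-y)\|\leq r_0^{-n}$. Since $Uf(z)\leq\lambda$, it follows from \eqref{eq:annuli} that
\begin{equation}\label{eq:far}
 U(f1_{X\setminus B(x,2r_k)})(x')\leq\lambda+C\gamma\lambda.
\end{equation}
If $k=\infty$, this reads $Uf(x)\leq(1+C\gamma)\lambda$, which contradicts $x\in E$ when $C\gamma\leq\tau/2$.

Thus $B:=B(x,r_k)$ is a doubling ball contained in $\Omega$. Let $A(F)$ be a big piece for $B$.
By Lemma~\ref{lem:weak},
\[
 \mu\{x'\in A(F):U(f1_{2B})(x')>\tau\lambda/2\}\leq\frac{C\gamma}\tau\mu(10B)\leq\frac\theta2\mu(B)
\]
when $\gamma$ is small. Together with \eqref{eq:far}, this shows that $\mu(B\setminus E)\geq\frac\theta2\mu(B)$.

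Select disjoint balls $B_i$ of this kind such that the balls $5B_i$ cover $E$. Then
\[
 \mu(\Omega)-\mu(E)\geq\sum_i\mu(B_i\setminus E)\geq\frac\theta2\sum_i\mu(B_i)\geq c\,\mu(E),
\]
which is \eqref{eq:goodlambda}.
\end{proof}

\section{Tangential martingales}\label{sec:tangential}

I now turn to the necessity of UMD. In this section and the next, $W$ is an arbitrary Banach space,
$e\in W$ is a unit vector, and $0<\eps_0\leq\frac14$. Let $\mathcal C$ be the set of piecewise linear
curves $\gamma:[0,1]\to W$ with
\[
 \gamma(0)=0,\qquad\gamma(1)=e,\qquad\|\gamma'-e\|\leq\eps_0.
\]
Write $\Phi(w):=w/\|w\|^2$, and let $m_\gamma(x,y)$ be the mean of $\gamma'$ between $x$ and $y$. Put
\[
 T_\gamma(x):=\pv\int_0^1\frac{\gamma(x)-\gamma(y)}{\|\gamma(x)-\gamma(y)\|^2}\ud y
 =\pv\int_0^1\frac{\Phi(m_\gamma(x,y))}{x-y}\ud y.
\]
This is defined off the corners and endpoints, because the linear piece around $x$ contributes
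nothing on a symmetric interval. The standing assumption is that
\begin{equation}\label{eq:curves}
 \|T_\gamma\|_{L^p([0,1];W)}\leq\Lambda_0\qquad\text{for all }\gamma\in\mathcal C.
\end{equation}
Constants may now depend on $p$, $\eps_0$ and $\Lambda_0$.

Let $r_j,r_j'$, $j\geq1$, be independent random signs, and let $\mathcal F_j$ be generated by the first $j$
pairs. All martingales below are finite and of the form
\[
 f_k=f_0+\sum_{j\leq k}(x_jr_j+x_j'r_j'),
\]
where $x_j,x_j'$ are $\mathcal F_{j-1}$-measurable. The \emph{conjugate} of $f$ is
\[
 \tilde f_k:=\sum_{j\leq k}(x_jr_j'-x_j'r_j),
\]
and $f^*:=\max_k\|f_k\|$.

A martingale $M_k=e+\sum_{j\leq k}(d_jr_j+d_j'r_j')$ is called \emph{tangential} if
$\|M_k-e\|\leq\eps_0$ for all $k$, and there are $\mathcal F_{j-1}$-measurable unit functionals $J_j\in W^*$ with
\[
 J_j(M_{j-1})=\|M_{j-1}\|,\qquad J_j(d_j)=J_j(d_j')=0.
\]
Then $\|M_j\|\geq J_j(M_j)=\|M_{j-1}\|$, so the norm of $M$ is nondecreasing along every path.

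\begin{proposition}\label{prop:tangential}
Under \eqref{eq:curves}, every tangential martingale satisfies $\Exp\tilde M^*\leq C$.
\end{proposition}

The proof needs two lemmas. Realize a pair of signs as the square waves
\[
 r(t):=\sgn\cos2\pi t,\qquad r'(t):=\sgn\sin2\pi t,
\]
which are constant on the quarter periods. On an atom of $\mathcal F_{j-1}$, consider the periodic function
\[
 b(t):=M_{j-1}+d_jr(t)+d_j'r'(t),
\]
and let $m(t,u)$ be its mean between $t$ and $u$. Define
\begin{equation}\label{eq:Xi}
 \Xi_j(t):=\lim_{D\to\infty}\pv\int_{|u-t|<D}\frac{\Phi(m(t,u))}{t-u}\ud u.
\end{equation}
Since $m(t,u)=M_{j-1}+O(|t-u|^{-1})$, the limit is attained uniformly, with error $O(1/D)$. The function
$\Xi_j$ is periodic, with at most logarithmic singularities. Its mean over a period vanishes, since the
integrand is antisymmetric and invariant under $(t,u)\mapsto(t+1,u+1)$. Let $\xi_j$ be the average of $\Xi_j$
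over the quarter period on which $(r,r')=(r_j,r_j')$. Thus $(\xi_j)$ is a martingale difference sequence.

\begin{lemma}\label{lem:step}
Let $\omega_j:=\Exp[\|M_j\|\,|\,\mathcal F_{j-1}]-\|M_{j-1}\|$. There is an absolute constant $\kappa>0$ such that
\[
 \Big\|\xi_j-\frac{\kappa}{\|M_{j-1}\|^2}(d_jr_j'-d_j'r_j)\Big\|\leq C\omega_j.
\]
\end{lemma}

\begin{proof}
Each of the four values of $\|b\|-\|M_{j-1}\|$ lies in $[0,4\omega_j]$. Moreover
$J_j(m(t,u))=\|M_{j-1}\|$, and $b$ has mean $M_{j-1}$ over each full period. By the convexity of the norm,
\[
 0\leq\|m(t,u)\|-\|M_{j-1}\|\leq4\omega_j\min(1,|t-u|^{-1}).
\]
Hence
\[
 \Phi(m)=\frac{m}{\|M_{j-1}\|^2}+\rho,\qquad\|\rho(t,u)\|\leq C\omega_j\min(1,|t-u|^{-1}),
\]
where $\rho$ is symmetric in $(t,u)$. When \eqref{eq:Xi} is averaged over a quarter period $Q$, the
contribution of $\rho$ from $Q\times Q$ vanishes by antisymmetry. The rest of it is at most
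\[
 C\omega_j\int_Q\int_{\R\setminus Q}\frac{\min(1,|t-u|^{-1})}{|t-u|}\ud u\ud t\leq C\omega_j.
\]

With $m$ in place of $\Phi(m)$, an integration by parts shows that \eqref{eq:Xi} is $\pi$ times the conjugate
function of $b$. The conjugate function of $r$ is $\frac2\pi\log|\tan(\pi t+\frac\pi4)|$, and its averages
over the quarter periods form a positive multiple of $r'$. Translating by $\frac14$ shows that those
for $r'$ form the same multiple of $-r$.
\end{proof}

\begin{lemma}\label{lem:transplant}
For every $k$, one has $\|\sum_{j\leq k}\xi_j\|_{L^p}\leq\Lambda_0$.
\end{lemma}

\begin{proof}
Let $N_0=1$, and let $N_j$ be a multiple of $4N_{j-1}$. The functions $r_j(x):=r(N_jx)$ and
$r_j'(x):=r'(N_jx)$ are independent signs on $[0,1]$. With this realization, the curves
$\gamma_j(x):=\int_0^xM_j$ belong to $\mathcal C$.

Fix $N_1,\dots,N_{j-1}$, and let $N=N_j\to\infty$. Then $\gamma_j\to\gamma_{j-1}$ uniformly.
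Suppose that $x$ has distance more than $\delta$ from $(4N_{j-1})^{-1}\Z$. The part of $T_{\gamma_j}(x)$ with
$|x-y|>\delta$ converges to $T_{\gamma_{j-1}}(x)$, uniformly in such $x$. The part with $|x-y|<\delta$
is the integral in \eqref{eq:Xi}, with $t=Nx$ and $D=N\delta$. Hence
\[
 T_{\gamma_j}-T_{\gamma_{j-1}}-\Xi_j(N\,\cdot)\to0
\]
uniformly on this set. All three terms are bounded in $L^p$, the first by \eqref{eq:curves}.
Since $\delta$ is arbitrary, the convergence takes place in $L^1$.

Next, $\Exp[\Xi_j(N\,\cdot)\,|\,\mathcal F_j]=\xi_j$. By the Riemann--Lebesgue lemma,
$\Exp[T_{\gamma_{j-1}}|\mathcal F_j]$ tends to $\Exp[T_{\gamma_{j-1}}|\mathcal F_{j-1}]$. The atoms of
$\mathcal F_j$ have measure $4^{-j}$, whatever $N$ is. Therefore
\[
 \Exp[T_{\gamma_j}|\mathcal F_j]-\Exp[T_{\gamma_{j-1}}|\mathcal F_{j-1}]-\xi_j\to0
\]
uniformly. Also $\Exp T_{\gamma_0}=0$. Choosing $N_1,\dots,N_k$ successively, one can thus make
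$\Exp[T_{\gamma_k}|\mathcal F_k]$ as close to $\sum_{j\leq k}\xi_j$ as desired. The former has $L^p$
norm at most $\Lambda_0$, and the distribution of the latter does not depend on the $N_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tangential}]
Put $w_j:=\|M_{j-1}\|^2$ and $S_k:=\sum_{j\leq k}w_j^{-1}(\tilde M_j-\tilde M_{j-1})$.
The expectation of $\sum_j\omega_j$ telescopes and is at most $\eps_0$. So the two lemmas and Doob's
inequality give $\Exp S^*\leq C$. The sequence $w_j$ is nondecreasing, with values in $[1,2]$.
Summation by parts in $\tilde M_k=\sum_{j\leq k}w_j(S_j-S_{j-1})$ gives $\tilde M^*\leq4S^*$.
\end{proof}

\section{Unconditionality}\label{sec:uncond}

Every small martingale can be made tangential by a correction in the direction of $e$.

\begin{lemma}\label{lem:prob}
Assume \eqref{eq:curves}. For every $\alpha\in(0,1)$ there is $\Lambda$ such that, for all $W$-valued
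martingales with $f_0=0$ and $f^*\leq1$, one has $\prob(\tilde f^*>\Lambda)\leq\alpha$.
\end{lemma}

\begin{proof}
Rescale so that $f^*\leq\delta:=\alpha\eps_0/10$. Then $\|x_j\|,\|x_j'\|\leq\delta$, since each is half the
difference of two values of $f_j$. Define inductively
\[
 M_k:=e+f_{k\wedge\sigma}+\tau_ke,\qquad
 \tau_k:=-\sum_{j\leq k\wedge\sigma}\frac{J_j(x_j)r_j+J_j(x_j')r_j'}{J_j(e)},
\]
where $J_j$ is a norming functional of $M_{j-1}$ and $\sigma:=\inf\{k:\tau_k>\eps_0/2\}$. By construction,
$J_j$ annihilates the coefficients of the $j$th increment of $M$. In particular $\|M_k\|\geq1$.

I claim that $-\delta\leq\tau_k\leq\eps_0/2+4\delta$ for all $k$, and hence that $\|M_k-e\|\leq\eps_0$.
If this holds at time $k-1$, then $J_k(e)\geq1-\eps_0\geq\frac12$, so $|\tau_k-\tau_{k-1}|\leq4\delta$.
This gives the upper bound, and also $\tau_k>-1$. The lower bound now follows from
$1\leq\|M_k\|\leq1+\tau_k+\delta$. Thus $M$ is tangential.

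The martingale $\tau+\delta$ is nonnegative and starts at $\delta$. Therefore
$\prob(\sigma<\infty)\leq2\delta/\eps_0\leq\alpha/2$. On $\{\sigma=\infty\}$, one has
$\tilde f=\tilde M-\tilde\tau e$. Here $\Exp\tilde M^*\leq C$ by Proposition~\ref{prop:tangential}.
Also $\|\tilde\tau_k\|_{L^2}=\|\tau_k\|_{L^2}\leq1$, so that $\Exp\tilde\tau^*\leq2$.
Chebyshev's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:UMD}
If \eqref{eq:curves} holds, then $W$ is a UMD space.
\end{proposition}

\begin{proof}
By Maurey's theorem \cite{Ma}, it suffices to consider dyadic martingales and their transforms,
\[
 f_k=\sum_{j\leq k}x_jr_j,\qquad g_k=\sum_{j\leq k}\epsilon_jx_jr_j,
\]
where $x_j=x_j(r_1,\dots,r_{j-1})$ and $\epsilon_j=\pm1$.

Suppose first that $f^*\leq1$, and let $\Lambda$ correspond to $\alpha=\frac1{16}$ in Lemma~\ref{lem:prob}.
The martingale $h_k:=\sum_{j\leq k}\epsilon_jx_jr_j'$ has the same distribution as $\tilde f$. Hence
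$\prob(h^*>\Lambda)\leq\frac1{16}$. If $h$ is stopped when its norm first exceeds $\Lambda$, it is bounded
by $\Lambda+1$. Since $\tilde h=-g$, a second application of the lemma gives
\begin{equation}\label{eq:L0}
 f^*\leq1\quad\Longrightarrow\quad\prob(g^*>\Lambda')\leq\tfrac18,\qquad\Lambda':=\Lambda(\Lambda+1).
\end{equation}

For general $f$, let $\lambda>0$ and $\delta:=(4\Lambda'+2)^{-1}$. Put
\[
 \nu:=\inf\{j:\|g_j\|>\lambda\},\qquad
 \sigma:=\inf\{j:\|f_j\|>\delta\lambda\text{ or }\|x_{j+1}\|>2\delta\lambda\}.
\]
The martingale $\sum_{\nu<j\leq k\wedge\sigma}x_jr_j$ is bounded by $4\delta\lambda$. On the set
$\{g^*>2\lambda,\ f^*\leq\delta\lambda\}$ one has $\sigma=\infty$, and the maximal function of its transform exceeds
$(1-2\delta)\lambda=4\delta\lambda\Lambda'$. Apply \eqref{eq:L0} conditionally on the signs up to time $\nu$. This gives
\[
 \prob(g^*>2\lambda,\ f^*\leq\delta\lambda)\leq\tfrac18\prob(g^*>\lambda).
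\]
Integration yields $\frac14\Exp(g^*)^2\leq\frac18\Exp(g^*)^2+\delta^{-2}\Exp(f^*)^2$. By Doob's inequality,
$\|g_k\|_{L^2}\leq C\|f_k\|_{L^2}$.
\end{proof}

\section{Synthesis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (a)$\Rightarrow$(b) is Proposition~\ref{prop:pieces}.

For (b)$\Rightarrow$(c), recall Schul's theorem \cite{Sc}. Given $\alpha\in(0,1)$, there is a number $N(\alpha,n)$ with the
following property. For every $1$-Lipschitz map $A$ from $[0,1]^n$ into a metric space, there are $N(\alpha,n)$
subsets of the cube on each of which $\dist(A(x),A(y))\geq\alpha|x-y|$, and the image of the rest of the cube has
$n$-dimensional Hausdorff content at most $C_n\alpha$. The subsets may be taken closed.

A measure of $n$-growth is dominated by a multiple of this content. Rescale the map in the definition of uniform
rectifiability, and take $\alpha$ small in terms of $n,L,\theta$. Then one of the subsets gives a bi-Lipschitz piece
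which carries a fixed fraction of $\mu(B(x,r))$. Radii exceeding the diameter of the support reduce to
that diameter. So $\mu$ has big pieces, with constants depending only on $n,L,\theta$.

The implication (c)$\Rightarrow$(d) is immediate, since a multiple of an $\eps_0$-graph is uniformly rectifiable.

It remains to prove (d)$\Rightarrow$(a). Let $e_1,\dots,e_n$ be a basis of $P$, and let
$P':=\operatorname{span}(e_2,\dots,e_n)$. Choose a closed complement $W$ of $P'$ in $X$ which contains $e_1$, and let
$q:X\to W$ be the projection along $P'$. For $s\in\R^{n-1}$, write $\hat s:=\sum_{i\geq2}s_ie_i$. Define
\[
 |w|_W:=\Big(\int_{\R^{n-1}}\|w+\hat s\|^{-n-1}\ud s\Big)^{-1/2},\qquad w\in W.
\]
For $n=1$ this means that $W=X$ with its own norm.

The function $|\cdot|_W$ is even, homogeneous of degree one, and comparable to $\|\cdot\|$ on $W$. By the
Borell--Brascamp--Lieb inequality \cite{Bor,BL}, if $F(v,s)$ is positive and convex, $s\in\R^k$ and $\beta>k$, then
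\[
 v\mapsto\Big(\int F(v,s)^{-\beta}\ud s\Big)^{-1/(\beta-k)}
\]
is convex. With $k=n-1$ and $\beta=n+1$, this shows that $|\cdot|_W$ is a norm. Normalize $e:=e_1$ so that
$|e|_W=1$. Since $W$ has finite codimension in $X$, it suffices to verify \eqref{eq:curves} in
$(W,|\cdot|_W)$, for some small slope $\eps_1$ in place of $\eps_0$.

Suppose that it fails. Then there are curves $\gamma_k\in\mathcal C$, $k\geq1$, with $\|T_{\gamma_k}\|_p\to\infty$.
Define $\gamma(t):=ke+\gamma_k(t-k)$ on $[k,k+1]$, and $\gamma(t):=te$ for $t\leq1$. If $\eps_1$ is small enough,
the map
\[
 \Gamma(t,s):=\gamma(t)+\hat s
\]
parametrizes an $\eps_0$-graph $\mu$ over $P$; normalize it as the image of $\ud t\ud s$. Let $f_k$ be the indicator of
$\Gamma([k,k+1]\times[-2,2]^{n-1})$.

Let $t\in(k,k+1)$ be a point at which $\gamma$ is locally linear, and let $s\in[-1,1]^{n-1}$. In the integral
defining $R_\eps(f_k\mu)(\Gamma(t,s))$, the set
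\[
 \{|t'-t|<\delta,\ |s'-s|_\infty<1\}
\]
contributes nothing for small $\delta$, because the kernel is odd. Off this set the truncation is inactive
for small $\eps$, and the image of the kernel under $q$ is
\[
 \frac{\gamma(t)-\gamma(t')}{\|\gamma(t)-\gamma(t')+\hat s-\hat s'\|^{n+1}}.
\]
Its integral over all $s'\in\R^{n-1}$ equals $(\gamma(t)-\gamma(t'))/|\gamma(t)-\gamma(t')|_W^2$. Its absolute integral over
$\{|t'-t|\leq1,\ |s'-s|_\infty\geq1\}$ is bounded independently of $k$. Therefore
\[
 \lim_{\eps\to0}q\big(R_\eps(f_k\mu)(\Gamma(t,s))\big)=T_{\gamma_k}(t-k)+O(1).
\]
The norms $\|f_k\|_{L^p(\mu)}$ do not depend on $k$. So (d) and Fatou's lemma give
$\sup_k\|T_{\gamma_k}\|_p<\infty$, a contradiction. Hence \eqref{eq:curves} holds, and $X$ is a UMD space by
Proposition~\ref{prop:UMD}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bor} C.~Borell, \emph{Convex set functions in $d$-space}, Period. Math. Hungar. 6 (1975).

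\bibitem{Bo} J.~Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are
unconditional}, Ark. Mat. 21 (1983).

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler
theorems}, J. Funct. Anal. 22 (1976).

\bibitem{Bu81} D.~L. Burkholder, \emph{A geometrical characterization of Banach spaces in which martingale
difference sequences are unconditional}, Ann. Probab. 9 (1981).

\bibitem{Bu83} D.~L. Burkholder, \emph{A geometric condition that implies the existence of certain singular
integrals of Banach-space-valued functions}, Conference on harmonic analysis in honor of Antoni Zygmund,
Wadsworth, 1983.

\bibitem{CDM} R.~R. Coifman, G.~David and Y.~Meyer, \emph{La solution des conjectures de Calder\'on},
Adv. Math. 48 (1983).

\bibitem{CMM} R.~R. Coifman, A.~McIntosh and Y.~Meyer, \emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur
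born\'e sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math. 116 (1982).

\bibitem{Da84} G.~David, \emph{Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe},
Ann. Sci. \'Ecole Norm. Sup. 17 (1984).

\bibitem{Da91} G.~David, \emph{Wavelets and singular integrals on curves and surfaces}, Lecture Notes in Math.
1465, Springer, 1991.

\bibitem{DJ} G.~David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund
operators}, Ann. of Math. 120 (1984).

\bibitem{DS} G.~David and S.~Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$},
Ast\'erisque 193 (1991).

\bibitem{DP} K.~Domelevo and S.~Petermichl, \emph{A twosided linear estimate and a dyadic reduction of the
UMD Conjecture}, arXiv:2604.11273.

\bibitem{FRS} C.~Fefferman, N.~M. Rivi\`ere and Y.~Sagher, \emph{Interpolation between $H^p$ spaces: the real
method}, Trans. Amer. Math. Soc. 191 (1974).

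\bibitem{Fi} T.~Figiel, \emph{Singular integral operators: a martingale approach}, Geometry of Banach spaces
(Strobl, 1989), Cambridge Univ. Press, 1990.

\bibitem{Ga} D.~J.~H. Garling, \emph{Brownian motion and UMD-spaces}, Lecture Notes in Math. 1221, Springer, 1986.

\bibitem{Hy} T.~P. Hyt\"onen, \emph{The vector-valued nonhomogeneous $Tb$ theorem}, Int. Math. Res. Not. (2014).

\bibitem{JLS} W.~B. Johnson, J.~Lindenstrauss and G.~Schechtman, \emph{Extensions of Lipschitz maps into Banach
spaces}, Israel J. Math. 54 (1986).

\bibitem{Jo} J.-L. Journ\'e, \emph{Calder\'on--Zygmund operators, pseudo-differential operators and the Cauchy
integral of Calder\'on}, Lecture Notes in Math. 994, Springer, 1983.

\bibitem{MMV} P.~Mattila, M.~S. Melnikov and J.~Verdera, \emph{The Cauchy integral, analytic capacity, and uniform
rectifiability}, Ann. of Math. 144 (1996).

\bibitem{Ma} B.~Maurey, \emph{Syst\`eme de Haar}, S\'eminaire Maurey--Schwartz 1974--1975, \'Ecole Polytechnique.

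\bibitem{NToV} F.~Nazarov, X.~Tolsa and A.~Volberg, \emph{On the uniform rectifiability of AD-regular measures with
bounded Riesz transform operator: the case of codimension 1}, Acta Math. 213 (2014).

\bibitem{NTV} F.~Nazarov, S.~Treil and A.~Volberg, \emph{Weak type estimates and Cotlar inequalities for
Calder\'on--Zygmund operators on nonhomogeneous spaces}, Int. Math. Res. Not. (1998).

\bibitem{OAI} OpenAI, \emph{Riesz transforms and uniform rectifiability in higher codimension}, preprint,
September 2026, \texttt{github.com/openai/math}.

\bibitem{RRT} J.~L. Rubio de Francia, F.~J. Ruiz and J.~L. Torrea, \emph{Calder\'on--Zygmund theory for
operator-valued kernels}, Adv. Math. 62 (1986).

\bibitem{Sc} R.~Schul, \emph{Bi-Lipschitz decomposition of Lipschitz functions into a metric space},
Rev. Mat. Iberoam. 25 (2009).

\bibitem{To14} X.~Tolsa, \emph{Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on--Zygmund
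theory}, Birkh\"auser, 2014.

\bibitem{To26} X.~Tolsa, \emph{Interactions between quantitative rectifiability, singular integrals, and boundary
value problems for harmonic functions}, arXiv:2607.16457.

\bibitem{Zi} S.~Zimmerman, \emph{Singular integrals on $C^{1,\alpha}_{w^*}$ regular curves in Banach duals},
Ann. Funct. Anal. 13 (2022).

\end{thebibliography}

\end{document}
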